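\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Han}{\mathrm{Han}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Kernel functions in the $H^p$ scale]{Kernel functions and multipliers in the $H^p$ scale of a complete Pick space}
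\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every normalized complete Pick space, the weak product norm of a kernel function equals the squared Hilbert space norm of its square root. We determine its norm in the spaces $\cH^p$ of Aleman, Hartz, McCarthy and Richter up to absolute constants, for all $1\le p<\infty$. We also prove that these spaces interpolate between the weak product and the multiplier algebra, and deduce that their multipliers and interpolating sequences do not depend on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $k$ is a normalized complete Pick kernel on a set $X$. This means (see \cite{AM}) that
\begin{equation}\label{eq:pick}
k(x,y)=\frac{1}{1-\la b(x),b(y)\ra},
\end{equation}
where $b$ maps $X$ into the open unit ball $\mathbb B_d$ of $\ell^2(d)$ and vanishes at some point $x_0$. When $b$ is the identity of $\mathbb B_d$, this is the Drury--Arveson kernel $S$. Let $\M$ be the Hilbert function space with kernel $k$, let $\Mult$ be its multiplier algebra, and put $k_x=k(\cdot,x)$. The weak product $\cH^1=\M\odot\M$ consists of the functions $h$ for which
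\[
\|h\|_{\cH^1}=\inf\Big\{\sum_n\|f_n\|_\M\|g_n\|_\M : h=\sum_n f_ng_n\Big\}
\]
is finite. The inner product of $\M$ identifies the anti-dual of $\cH^1$ with a subspace $\Han$ of $\M$, the analogue of BMOA. Aleman, Hartz, McCarthy and Richter \cite{AHMR} introduced the complex interpolation spaces
\[
\cH^p=[\cH^1,\Han]_{[1/p']},\qquad 1\le p<\infty,\quad \frac1p+\frac1{p'}=1 .
\]

By duality, $\|k_x\|_{\cH^p}$ is the norm of the point evaluation $\delta_x$ on $\cH^{p'}$, or on $\Han$ if $p=1$. The main theorem of \cite{AHMR} says that for $1<p<\infty$ this number is comparable to $k(x,x)^{1/p'}$, with constants depending on $p$, and that
\begin{equation}\label{eq:old}
\|k_x\|_{\cH^1}\le C\,(1+\log k(x,x)).
\end{equation}
The reverse of \eqref{eq:old} holds for the Drury--Arveson space \cite{AHMR} and, by work of Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW}, for the Dirichlet space. Examples in \cite{AHMR} show that it fails in general, which leaves the size of $\|k_x\|_{\cH^1}$ undetermined. Results of Jury and Martin \cite{JM} and of Hartz \cite{Hartz} imply that the infimum defining $\|h\|_{\cH^1}$ is attained by a single product. By \cite[Thm.~1.11]{AHMRfree} one can even write $h=\varphi f^2$ with a contractive multiplier $\varphi$ and $\|h\|_{\cH^1}=\|f\|_\M^2$. These are existence statements, and they do not identify $f$.

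Our main result computes $\|k_x\|_{\cH^1}$ exactly, and $\|k_x\|_{\cH^p}$ uniformly in $p$. All powers are principal powers.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em Suppose $k$ is a normalized complete Pick kernel, $x\in X$, $K=k(x,x)$ and $1\le p<\infty$. Then
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\|\delta_x\|_{\Han^*}=\|k_x\|_{\cH^1}=\|k_x^{1/2}\|_\M^2$,
\item $\displaystyle \|k_x\|_{\cH^p}\approx\|k_x^{p/2}\|_\M^{2/p}\approx\Big(\int_0^{K}\Big\|\frac{k_x}{t+k_x}\Big\|_\M^2\,t^{p-1}\,dt\Big)^{1/p}$,
\item $K^{1/p'}\lesssim\|k_x\|_{\cH^p}\lesssim K^{1/p'}\min(p',1+\log K)^{1/p}$,
\item the upper bound in {\rm(c)} is an equivalence whenever $X$ is a unit ball and $k(z,w)=\sum_n a_n\la z,w\ra^n$.
\end{enumerate}
The implied constants are independent of $k$, $x$ and $p$.}
\medskip

Unless we say otherwise, $F\lesssim G$ stands for $F\le CG$ with an \emph{absolute} constant $C$, and $F\approx G$ stands for $F\lesssim G\lesssim F$. The norm of a function, if it has no subscript, is taken in $\M$.

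Part (b) rests on a factorization of the functions in $\M$ (Theorem \ref{thm:fact}). The same factorization extends to all complete Pick spaces the theorem of Jones \cite{Jones} on interpolation between $H^1$ and $H^\infty$. Namely, we prove in Theorem \ref{thm:jones} that
\[
\cH^p=[\cH^1,\Mult]_{[1/p']},\qquad 1\le p<\infty .
\]
In Section \ref{sec:app} we deduce that the multipliers and the interpolating sequences of $\cH^p$ are those of $\M$, and that $\cH^p$ is a quotient of the corresponding space for $S$. This answers four of the questions in \cite[Section 4]{AHMR}.

Section \ref{sec:gen} contains the tools that do not use the Pick property. The factorization and interpolation theorems are proved in Section \ref{sec:pick}, and the main theorem in Section \ref{sec:ker}. Section \ref{sec:q} lists some questions.

\section{General Spaces}\label{sec:gen}

In this section we assume only that $k_{x_0}=1$ and that the kernel functions are linearly independent multipliers. Their linear span $\cD$ is invariant under the adjoint of every multiplication operator $M_\varphi$.

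We need the following facts from \cite[Section 2]{AHMR}. The space $\cH^2$ equals $\M$ isometrically, and $\cD$ is dense in every $\cH^p$. For $1<p<\infty$, the inner product of $\M$ identifies $\cH^{p}$ isometrically with the anti-dual of $\cH^{p'}$. Finally,
\begin{equation}\label{eq:upper}
\|k_x\|_{\cH^p}\le k(x,x)^{1/p'},\qquad 2\le p<\infty .
\end{equation}
It follows that for $p\ge2$ and $f\in\M$,
\begin{equation}\label{eq:dual}
\|f\|_{\cH^p}=\sup\{|\la f,g\ra| : g\in\cD,\ \|g\|_{\cH^{p'}}\le1\},
\end{equation}
and $f\in\cH^p$ exactly when the supremum is finite.

We introduce a second decreasing scale of Banach function spaces,
\[
\cK^p=[\cH^1,\Mult]_{[1/p']},\qquad 1\le p<\infty .
\]
Then $\cK^1=\cH^1$, and $\Mult$ acts contractively on each $\cK^p$. By reiteration \cite[Thm.~4.6.1]{BL}, each of the two scales is closed under complex interpolation, and $\cK^p=[\cK^r,\Mult]_{[1-r/p]}$ for $r\le p$. Bilinear interpolation \cite[Thm.~4.4.1]{BL} between the product maps $\cK^r\times\Mult\to\cK^r$ and $\Mult\times\cK^r\to\cK^r$ gives
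\begin{equation}\label{eq:holder}
\|fg\|_{\cK^r}\le\|f\|_{\cK^p}\|g\|_{\cK^q},\qquad \frac1r=\frac1p+\frac1q\le1 .
\end{equation}

The letter $Y$ always denotes a finite subset of $X$ containing $x_0$, and $\M_Y$ is the span of $\{k_y:y\in Y\}$. For any function $g$ on $X$, define an operator $T_g$ on $\M_Y$ by $T_g^*k_y=\overline{g(y)}k_y$. The map $g\mapsto T_g$ is a unital homomorphism, and $\|g\|_{\Mult}=\sup_Y\|T_g\|$. The same formula holds for columns of functions. If $g\in\M$, then $\la T_gu,v\ra=\la gu,v\ra$ for $u,v\in\M_Y$.

\begin{definition}
A bounded operator $A$ is \emph{accretive} if $\Re A\ge\varepsilon$ for some $\varepsilon>0$. A function $U$ on $X$ is \emph{accretive} if there is $\varepsilon>0$ such that $\Re T_U\ge\varepsilon$ for all $Y$.
\end{definition}

An accretive function has positive real part, but it need not be bounded. A multiplier $U$ is accretive exactly when $M_U$ is.

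For an accretive operator $A$, von Neumann's inequality says that $\|h(A)\|\le\sup|h|$ for bounded analytic $h$ on the right half-plane. We also use its version for $L^2(0,\infty)$-valued analytic functions,
\begin{equation}\label{eq:vn}
\int_0^\infty\|h_t(A)u\|^2\,dt\le\|u\|^2\sup_{\Re\zeta>0}\int_0^\infty|h_t(\zeta)|^2\,dt .
\end{equation}
Both follow by dilating the Cayley transform of $A$ to a unitary. In particular,
\begin{equation}\label{eq:imag}
\|A^{it}\|\le e^{\pi|t|/2}\quad(t\in\R),\qquad \|\Im\log A\|\le\pi/2,
\end{equation}
where the second inequality comes from differentiating $\|A^{it}u\|^2$ at $t=0$.

\begin{lemma}\label{lem:power}
If $U$ is an accretive multiplier, $0<\beta\le2$ and $1\le r\le p<\infty$, then
$\|U^{\beta r/p}\|_{\cK^p}\lesssim\|U^\beta\|_{\cK^r}^{r/p}$.
\end{lemma}

\begin{proof}
Scale $U$ so that $\|U^\beta\|_{\cK^r}=1$, and put $\theta=1-r/p$. The function $G(z)=e^{(z-\theta)^2}U^{\beta(1-z)}$ is entire with values in $\Mult$. By \eqref{eq:imag}, both $\|G(it)\|_{\cK^r}$ and $\|G(1+it)\|_{\Mult}$ are at most $e^{1-t^2+\pi|t|}$. Since $G(\theta)=U^{\beta r/p}$, the lemma follows.
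\end{proof}

The next lemma uses square function estimates in the manner of McIntosh \cite{McI}.

\begin{lemma}\label{lem:square}
Let $U$ be an accretive multiplier.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $g\in\Mult$ and $M_gM_g^*\le\Re M_U$, then $\|gU^{-1/2}\|_{\Mult}\lesssim1$.
\item If $1\le p\le 3/2$, then
$\displaystyle\|U^{p/2}\|^2\approx\int_0^\infty\Big\|\frac{U}{t+U}\Big\|^2t^{p-1}\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=M_U$.

(a) For $v\in\M$, the hypothesis gives
\[
\int_0^\infty\|M_g^*e^{-tA^*}v\|^2\,dt\le-\frac12\int_0^\infty\frac{d}{dt}\|e^{-tA^*}v\|^2\,dt=\frac12\|v\|^2 .
\]
By \eqref{eq:vn}, $\int_0^\infty\|A^{1/2}(1+tA)^{-1}u\|^2dt\le\frac\pi2\|u\|^2$. Let $c=\int_0^\infty e^{-t}(1+t)^{-1}dt$. Then $\int_0^\infty e^{-t\zeta}\zeta^{1/2}(1+t\zeta)^{-1}dt=c\,\zeta^{-1/2}$ for $\zeta>0$, and hence for $\Re\zeta>0$. Therefore
\[
c\,\la M_gA^{-1/2}u,v\ra=\int_0^\infty\la A^{1/2}(1+tA)^{-1}u,\,M_g^*e^{-tA^*}v\ra\,dt,
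\]
and the Cauchy--Schwarz inequality proves (a).

(b) Let
\[
h_t(\zeta)=\frac{t^{(p-1)/2}\zeta^{1-p/2}}{t+\zeta},\qquad
\tilde h_t(\zeta)=\frac{t^{(1-p)/2}\zeta^{p/2}}{t+\zeta}.
\]
Since $|t+\zeta|^2\ge t^2+|\zeta|^2$, the suprema in \eqref{eq:vn} for these two families are at most $\int_0^\infty s^{\pm(p-1)}(1+s^2)^{-1}ds\lesssim1$. Also $\int_0^\infty h_t\tilde h_t\,dt=1$, so
\[
\|w\|^2=\int_0^\infty\la h_t(A)w,\tilde h_t(A^*)w\ra\,dt\qquad(w\in\M).
\]
Applying \eqref{eq:vn} to $A$ and to $A^*$, we get $\int_0^\infty\|h_t(A)w\|^2dt\approx\|w\|^2$. Now take $w=U^{p/2}$.
\end{proof}

\section{Complete Pick Spaces}\label{sec:pick}

From now on $k$ is given by \eqref{eq:pick}. We identify points at which $b$ takes the same value, so the kernel functions are linearly independent. The function $\la b(\cdot),b(x)\ra$ has multiplier norm at most $\|b(x)\|<1$. Hence $k_x$ is an accretive multiplier, Section \ref{sec:gen} applies, and the binomial series gives
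\begin{equation}\label{eq:kmult}
\|k_x^s\|_{\Mult}\le(1-\|b(x)\|)^{-s}\le(2k(x,x))^s,\qquad s\ge0 .
\end{equation}
We shall use the column-row theorem of Hartz \cite{Hartz}: if a column of multipliers of $\M$ is contractive, then so is the row with the same entries.

For finite tuples $u=(u_j)$ and $v=(v_j)$ in $\cD$ of the same length, put
\[
\Gamma(u,v)=\sum_jM_{u_j}^*v_j\in\cD,\qquad\Gamma(u)=\Gamma(u,u),\qquad\|u\|^2=\sum_j\|u_j\|^2 .
\]
The function $2\Gamma(u)-\|u\|^2$ is the Sarason function of \cite{AHMRfact}. For tuples of length one, the next inequality follows from \cite{AHMRfact} and \cite{Hartz}. We prove it by passing to the full Fock space, as is done in \cite{JM,AHMRfree}.

\begin{lemma}\label{lem:quartic}
For tuples $u,v$ as above,
\[
\|\Gamma(u,v)\|^2+\|u\|^2\|v\|^2\le2\Re\la\Gamma(u),\Gamma(v)\ra .
\]
\end{lemma}

\begin{proof}
Let $\beta_y$ be the coordinatewise conjugate of $b(y)$, so that $\la k_y,k_z\ra=(1-\la\beta_y,\beta_z\ra)^{-1}$. Define a bilinear map from $\cD\times\cD$ to $\bigoplus_{n\ge0}\ell^2(d)^{\otimes n}$ by
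\[
k_y\diamond k_z=\sum_{m,n\ge0}\beta_y^{\otimes m}\otimes\beta_z^{\otimes n}.
\]
We claim that
\begin{multline*}
\la f_1\diamond f_2,f_3\diamond f_4\ra\\
=\la M_{f_3}^*f_1,M_{f_2}^*f_4\ra+\la M_{f_4}^*f_2,M_{f_1}^*f_3\ra-\la f_1,f_3\ra\la f_2,f_4\ra .
\end{multline*}
Both sides are linear in $f_1,f_2$ and conjugate linear in $f_3,f_4$, so we may take the $f_i$ to be kernel functions. Put $\kappa_{ij}=\la f_i,f_j\ra$. The left side is a sum over indices with $m+n=m'+n'$. The terms with $m\ge m'$ add up to $\kappa_{13}\kappa_{14}\kappa_{24}$, those with $m\le m'$ to $\kappa_{13}\kappa_{23}\kappa_{24}$, and those with $m=m'$ to $\kappa_{13}\kappa_{24}$. These are the three terms on the right, which proves the claim.

Since $\sum_j\la u_j,v_j\ra=\la\Gamma(v,u),1\ra$ and $\|1\|=1$, the claim gives
\begin{align*}
\sum_{i,j}\la v_i\diamond u_j,u_i\diamond v_j\ra
&=\|\Gamma(u,v)\|^2+\|\Gamma(v,u)\|^2-|\la\Gamma(v,u),1\ra|^2\\
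&\ge\|\Gamma(u,v)\|^2 .
\end{align*}
It also gives
\[
\sum_{i,j}\|v_i\diamond u_j\|^2=\sum_{i,j}\|u_i\diamond v_j\|^2=2\Re\la\Gamma(u),\Gamma(v)\ra-\|u\|^2\|v\|^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

In the Hardy space, the function $U$ in the next theorem can be taken to have real part $(\sum|f_i|^2)^{1/2}+\varepsilon$ on the circle. Majorants of this kind are a familiar tool in the interpolation of Hardy spaces; see \cite{Kis}. Lacking boundary values, we find $U$ by duality.

\begin{theorem}\label{thm:fact}
Let $(f_i)$ be a sequence in $\M$ with $\sum_i\|f_i\|^2\le1$. There is an accretive function $U\in\M$ with $\|U\|\le\pi$ such that the column $(f_i/U)_i$ is a contractive multiplier.
\end{theorem}

\begin{proof}
Let $\mathcal C\subseteq\M\times\R$ be the set of pairs
\[
(w,s)=\Big(\Gamma(u)+\sum_i\Gamma(v^i),\ 2\Re\sum_i\la f_i,\Gamma(u,v^i)\ra\Big),
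\]
where $u,v^1,v^2,\dots$ are tuples in $\cD$ of a common length, and only finitely many of them are nonzero. Concatenating and scaling tuples shows that $\mathcal C$ is a convex cone. By Lemma \ref{lem:quartic},
\[
s^2\le4\sum_i\|\Gamma(u,v^i)\|^2\le8\Re\Big\la\Gamma(u),\sum_i\Gamma(v^i)\Big\ra\le2\|w\|^2 .
\]
Consequently
\[
\nu(g)=\inf\{\sqrt2\,\|g+w\|-s:(w,s)\in\mathcal C\}
\]
is a sublinear functional on $\M$. It satisfies $|\nu(g)|\le\sqrt2\|g\|$, and $\nu(-w)\le-s$ for $(w,s)\in\mathcal C$. The Hahn--Banach theorem yields $U_0\in\M$ with $\Re\la U_0,\cdot\ra\le\nu$. Thus $\|U_0\|\le\sqrt2$ and $\Re\la U_0,w\ra\ge s$ on $\mathcal C$. For tuples of length one, this reads
\begin{equation}\label{eq:major}
2\Re\sum_i\la f_iu,v^i\ra\le\Re\la U_0u,u\ra+\sum_i\Re\la U_0v^i,v^i\ra .
\end{equation}

Put $U_1=U_0+\frac12$, so $\|U_1\|\le2$. Fix $Y$ and $m$, and let $F$ be the column with entries $T_{f_1},\dots,T_{f_m}$. By \eqref{eq:major}, the operator
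\[
N=\begin{pmatrix}T_{U_1}&0\\-2F&T_{U_1}\otimes I_m\end{pmatrix}
\]
on $\M_Y\oplus\M_Y^m$ satisfies $\Re N\ge\frac12$. In particular $U_1$ is accretive. The off-diagonal part of $N$ has square zero and commutes with the diagonal part. Hence $\log N$ is lower triangular with corner $-2FT_{U_1}^{-1}$, and the lower left corner of $\Im\log N$ is $iFT_{U_1}^{-1}$. By \eqref{eq:imag}, $\|FT_{U_1}^{-1}\|\le\pi/2$. Since $Y$ and $m$ were arbitrary, $U=\frac\pi2U_1$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:Kp}
Let $1\le p<\infty$. A function $f$ belongs to $\cK^p$ if and only if $f=\varphi U^{2/p}$ with $\varphi\in\Mult$ and $U\in\M$ accretive. Moreover,
\[
\|f\|_{\cK^p}\approx\inf\|\varphi\|_{\Mult}\|U\|^{2/p},
\]
the infimum being taken over all such factorizations. If $p\le2$, then $\cK^p=\cH^p$ and $\|f\|_{\cK^p}\approx\|f\|_{\cH^p}$.
\end{theorem}

\begin{proof}
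Suppose $\|f\|_{\cK^p}<1$, with $p>1$, and put $\theta=1/p'$. There is a bounded continuous $\cH^1$-valued function $G$ on the strip $0\le\Re z\le1$, analytic inside, with
\[
G(\theta)=f,\qquad\|G(it)\|_{\cH^1}\le1,\qquad\|G(1+it)\|_{\Mult}\le1 .
\]
Let $\mu$ be the restriction to the line $\Re z=0$ of harmonic measure at $\theta$. The Bochner space $L^1(\mu;\cH^1)$ is the projective tensor product of $L^1(\mu)$ and $\cH^1$. So for almost every $t$,
\[
G(it)=\sum_na_n(t)g_nh_n,
\]
where $\|a_n\|_{L^1(\mu)}=1$, $\|g_n\|=\|h_n\|$ and $\sum_n\|g_n\|^2\le1$. Theorem \ref{thm:fact} provides an accretive $U$ with $\|U\|\le\sqrt2\pi$ and contractive column multipliers $(\varphi_n)$, $(\psi_n)$ such that $g_n=\varphi_nU$ and $h_n=\psi_nU$. The row $(\psi_n)$ is contractive too, by the column-row theorem.

Fix $Y$ and unit vectors $u,v\in\M_Y$. The function
\[
\Phi(z)=e^{(z-\theta)^2}\la T_{G(z)}T_U^{2z-2}u,v\ra
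\]
is bounded and continuous on the strip and analytic inside. By \eqref{eq:imag}, $|\Phi(1+it)|\lesssim1$ and
\begin{align*}
|\Phi(it)|&\le e^{1-t^2}\sum_n|a_n(t)|\,|\la T_U^{2it}T_{\varphi_n}u,T_{\psi_n}^*v\ra|\\
&\lesssim\sum_n|a_n(t)|\,\|T_{\varphi_n}u\|\,\|T_{\psi_n}^*v\| .
\end{align*}
The last sum has $\mu$-integral at most $1$. Hence $|\Phi(\theta)|\lesssim1$, which means that $\|fU^{-2/p}\|_{\Mult}\lesssim1$. For $p=1$, write $f=\sum g_nh_n=(\sum\psi_n\varphi_n)U^2$ directly. This gives the factorization and one of the two norm inequalities. In particular, $\cK^2\subseteq\M$ and $\|f\|\lesssim\|f\|_{\cK^2}$.

Conversely, let $U\in\M$ be accretive, and put $U_n=nU/(n+U)$. Since $1/U_n=1/U+1/n$ is an accretive multiplier, so is $U_n$. By von Neumann's inequality, $n/(n+U)$ is a contractive multiplier, so $\|U_n\|\le\|U\|$. As $U_n\to U$ pointwise, it follows that $U_n\to U$ in $\M$. Lemma \ref{lem:power} gives
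\begin{equation}\label{eq:Un}
\|U_n^{2/p}\|_{\cK^p}\lesssim\|U_n^2\|_{\cH^1}^{1/p}\le\|U\|^{2/p}.
\end{equation}
Take $p=2$ and use Theorem \ref{thm:fact}. We see that each $f$ in the unit ball of $\M$ is within distance $\frac12$, in $\M$, of a function whose $\cK^2$ norm is at most an absolute constant $C$. Iterating and summing a geometric series, we get $\|f\|_{\cK^2}\le2C$. Thus $\cK^2=\M$. By reiteration, $\cK^p=\cH^p$ for $p\le2$, with absolute constants.

It also follows that $\cK^p$ is reflexive for $1<p<\infty$, since a complex interpolation space with one reflexive endpoint is reflexive \cite[12.2]{Cal}. Taking a weak cluster point in \eqref{eq:Un} gives $\|U^{2/p}\|_{\cK^p}\lesssim\|U\|^{2/p}$. For $p=1$ this inequality is clear.
\end{proof}

We reach the exponents $p>2$ by a doubling argument, modelled on Cotlar's proof of the M.~Riesz theorem \cite{Cot}.

\begin{theorem}\label{thm:jones}
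For $1\le p<\infty$ we have $\cH^p=[\cH^1,\Mult]_{[1/p']}$. The two norms are equivalent, with constants that depend only on $p$.
\end{theorem}

\begin{proof}
In this proof, implied constants may depend on the exponents, but on nothing else. We use freely that $\cK^p=\cH^p$ for $p\le2$.

Let $r\ge2$ and $g,h\in\cD$. Since $\frac1{2r}+\frac1{r'}=\frac1{(2r)'}$, duality and \eqref{eq:holder} give
\[
|\la\Gamma(g),h\ra|=|\la g,gh\ra|\lesssim\|g\|_{\cH^{2r}}\|g\|_{\cK^{2r}}\|h\|_{\cH^{r'}} .
\]
So by \eqref{eq:dual},
\begin{equation}\label{eq:gamma}
\|\Gamma(g)\|_{\cH^r}\lesssim\|g\|_{\cH^{2r}}\|g\|_{\cK^{2r}} .
\end{equation}

\emph{Step 1: $\|g\|_{\cK^p}\lesssim\|g\|_{\cH^p}$.} Assume this for $p=r\ge2$. Let $0\ne g\in\cD$ and $V=2\Gamma(g)\in\cD$. Since $\la V,\Gamma(v)\ra=\la Vv,v\ra$ for $v\in\cD$, Lemma \ref{lem:quartic} shows that $M_gM_g^*+\|g\|^2\le\Re M_V$. Now Lemma \ref{lem:square}(a), Lemma \ref{lem:power}, the assumption and \eqref{eq:gamma} give, in this order,
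\[
\|g\|_{\cK^{2r}}^2\lesssim\|V^{1/2}\|_{\cK^{2r}}^2\lesssim\|V\|_{\cK^r}\lesssim\|V\|_{\cH^r}\lesssim\|g\|_{\cH^{2r}}\|g\|_{\cK^{2r}} .
\]
As $\cD$ is dense in $\cH^{2r}$, the inequality holds for $p=2r$. It therefore holds when $p$ is a power of $2$, and for all $p$ by interpolation.

\emph{Step 2: the reverse inequality when $X$ is finite.} Here every function lies in $\cD$, and the norm $A_p$ of the identity $\cK^p\to\cH^p$ is finite. We must bound it independently of $k$. Let $r>2$ and $s=2r'$. Then
\[
2<s<2r,\qquad\frac2{(2r)'}=1+\frac2s,\qquad\frac1s+\frac1r=\frac1{s'} .
\]
Suppose $\|h\|_{\cH^{(2r)'}}\le1$. By Theorem \ref{thm:Kp}, $h=h_0f$, where $h_0=\varphi U$ and $f=U^{2/s}$ satisfy $\|h_0\|\lesssim1$ and $\|f\|_{\cK^s}\lesssim1$. For any $g$, Lemma \ref{lem:quartic}, \eqref{eq:holder}, Step 1 and \eqref{eq:gamma} yield
\begin{align*}
|\la g,h\ra|^2&\lesssim\|M_f^*g\|^2\le2|\la f,f\,\Gamma(g)\ra|
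\lesssim\|f\|_{\cH^s}\|f\|_{\cK^s}\|\Gamma(g)\|_{\cK^r}\\
&\lesssim A_s\|g\|_{\cH^{2r}}\|g\|_{\cK^{2r}} .
\end{align*}
Taking the supremum over $h$, we obtain $A_{2r}\lesssim A_s$. On the other hand, interpolation gives $A_s\le A_2^{1-\eta}A_{2r}^\eta$ for some $\eta\in(0,1)$ depending only on $r$. Since $A_2\lesssim1$ and $A_{2r}<\infty$, we conclude that $A_{2r}\lesssim1$. By interpolation, $A_p\lesssim1$ for every $p$.

\emph{Step 3: the reverse inequality in general.} Let $p>2$, $f\in\cK^p\subseteq\M$ and $g\in\cD$. Choose $Y$ with $g\in\M_Y$. Then $\la f,g\ra=\la f|_Y,g|_Y\ra$, the second inner product being that of the complete Pick space $\M|_Y$. Restriction to $Y$ is contractive on $\cH^1$, $\M$ and $\Mult$, and hence on $\cH^{p'}$ and $\cK^p$. So Step 2 gives $|\la f,g\ra|\lesssim\|f\|_{\cK^p}\|g\|_{\cH^{p'}}$, and \eqref{eq:dual} completes the proof.
\end{proof}

\section{Kernel Functions}\label{sec:ker}

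The exact formula at $p=1$ needs a different method. We attach a Hankel form to $k_x^\alpha$, show that it has $1$ as a simple eigenvalue for each $\alpha$, and then deform $\alpha$ to $0$.

In the next two lemmas $X$ and $d$ are finite, $0<\alpha<1$, and $f=k_x^\alpha$. Note that $f(x_0)=1$. Let $B_i$ be multiplication by the $i$th coordinate of $b$. By \eqref{eq:pick},
\begin{equation}\label{eq:defect}
I-\sum_iB_iB_i^*=\la\cdot,1\ra1 .
\end{equation}

The first lemma says that $f$, viewed as a free function as in \cite{AHMRfree}, is invertible at every row contraction of matrices. Its proof uses the integral formula which shows that weighted geometric means of accretive operators are accretive \cite{Drury,RMF}.

\begin{lemma}\label{lem:nozero}
Let $E_1,\dots,E_d$ be operators on a finite-dimensional Hilbert space $\cL$ with $\sum_iE_i^*E_i\le I$, and let $A=I-\sum_iB_i\otimes E_i$. If $v\in\M\otimes\cL$ is orthogonal to $f\otimes\cL$ and $Av\in1\otimes\cL$, then $v=0$.
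\end{lemma}

\begin{proof}
We regard operators on $\M$ or on $\cL$ as acting on $\M\otimes\cL$, which is the space of $\cL$-valued functions on $X$. At a point $y$, the operator $A$ acts by $I-\sum b_i(y)E_i$, so $A$ is invertible. Also $I-A$ is a contractive row times a contractive column. Thus $\Re\la Aw,w\ra\ge0$, and equality forces $Aw=0$. Hence $A$ is accretive.

Let $a=b(x)$, $c=I-\sum a_iE_i$ and $G=M_{k_x}c^{-1}$. We claim that $\Re(AG)\ge0$. Given $w$, put $w_1=c^{-1}w$ and $w_2=M_{k_x}^*w$. Then
\[
w_1-\sum a_iE_iw_1=w=w_2-\sum a_iB_i^*w_2,
\]
so $\|w_1-w_2\|^2\le\sum\|E_iw_1-B_i^*w_2\|^2$. Since $M_{k_x}$ commutes with $A$,
\begin{align*}
2\Re\la AGw,w\ra&=2\Re\Big(\la w_1,w_2\ra-\sum\la E_iw_1,B_i^*w_2\ra\Big)\\
&=\Big(\|w_1\|^2-\sum\|E_iw_1\|^2\Big)+\Big(\|w_2\|^2-\sum\|B_i^*w_2\|^2\Big)\\
&\qquad+\Big(\sum\|E_iw_1-B_i^*w_2\|^2-\|w_1-w_2\|^2\Big).
\end{align*}
Each bracket is nonnegative, which proves the claim.

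The commuting operators $M_{k_x}$ and $c$ have spectrum in the open right half-plane. So the spectrum of $G$ misses $(-\infty,0]$, and
\[
M_fc^{-\alpha}=G^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty G(s+G)^{-1}s^{\alpha-1}\,ds .
\]
If $s>0$ and $w=(s+G)u\ne0$, then
\[
\Re\la AG(s+G)^{-1}w,w\ra=s\Re\la AGu,u\ra+\Re\la AGu,Gu\ra>0 .
\]
Therefore $\Re\la AG^\alpha w,w\ra>0$ for all $w\ne0$. Now write $Av=1\otimes\xi$ and take $w=c^\alpha v$. Then
\[
\la AG^\alpha w,w\ra=\la M_fAv,c^\alpha v\ra=\la f\otimes(c^\alpha)^*\xi,v\ra=0 .
\]
So $w=0$, and $v=0$.
\end{proof}

The next proof uses two standard facts in finite dimensions. By the Perron--Frobenius theorem, a positive linear map on a matrix algebra has a nonzero positive semidefinite eigenvector whose eigenvalue is the spectral radius \cite{EH}. By Douglas's lemma, $R_1R_1^*\le R_2R_2^*$ implies that $R_1=R_2W$ for a contraction $W$ \cite{Dou}. For the link between joint spectral radii and free rational functions, which motivates the argument, see \cite{JMS}.

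\begin{lemma}\label{lem:rigid}
If $g\in\M$ and $M_g^*f=M_f^*g$, then $g$ is a real multiple of $f$.
\end{lemma}

\begin{proof}
Let $\Pi h=h-\la h,f\ra1$. Then $\Pi$ has range $f^\perp$, so $\Pi^*f=0$. Put $C_i=\Pi B_i$. We first show that the map $\Lambda(Q)=\sum C_iQC_i^*$ has spectral radius less than $1$.

If not, there is a nonzero $Q\ge0$ with $Q\le\Lambda(Q)$. Write $Q=RR^*$ with $R:\C^n\to\M$ injective. By Douglas's lemma, $R=\sum C_iRW_i$ for matrices $W_i$ with $\sum W_i^*W_i\le I$. The positive map $\sigma\mapsto\sum W_i\sigma W_i^*$ does not increase the trace of positive matrices. So its Perron--Frobenius eigenvector $\sigma$ satisfies $\sum W_i\sigma W_i^*\le\sigma$. By Douglas's lemma again, $W_i\sigma^{1/2}=\sigma^{1/2}Z_i$ with $\sum Z_iZ_i^*\le I$. Thus $v=R\sigma^{1/2}$ is nonzero and
\[
v=\Pi\sum_iB_ivZ_i .
\]
Regard $v$ as an element of $\M\otimes\cL$, where $\cL$ is the space of row vectors of length $n$, and let $E_i$ be right multiplication by $Z_i$ on $\cL$. Then $\sum E_i^*E_i\le I$. The last display shows that $v\perp f\otimes\cL$ and that $v-\sum(B_i\otimes E_i)v\in1\otimes\cL$. This contradicts Lemma \ref{lem:nozero}.

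Now let $D=\la\cdot,f\ra g-\la\cdot,g\ra f$. The map $Q\mapsto Q-\sum B_iQB_i^*$ divides each entry $\la Qk_y,k_z\ra$ by $k(z,y)$, so it is invertible. So is its adjoint for the trace pairing. Hence there is a unique operator $L$ with
\[
L-\sum_iB_i^*LB_i=D,
\]
and $L^*=-L$ because $D^*=-D$. For any function $\psi$ on $X$, the hypothesis and \eqref{eq:defect} give
\begin{align*}
0=\la\psi g,f\ra-\la\psi f,g\ra&=\tr(DM_\psi)\\
&=\tr\Big(LM_\psi\Big(I-\sum B_iB_i^*\Big)\Big)=\la L\psi,1\ra .
\end{align*}
Thus $L^*1=L1=0$, and so $\Pi^*L\Pi=L$. Also $\Pi^*D\Pi=0$. Consequently
\[
\sum_iC_i^*(L-D)C_i=\sum_iB_i^*LB_i=L-D .
\]
The trace adjoint of $\Lambda$ has no nonzero fixed point, so $D=L=\Pi^*L\Pi=\Pi^*D\Pi=0$. The equation $D1=0$ says that $g=\overline{g(x_0)}f$. Evaluating at $x_0$ shows that $g(x_0)$ is real.
\end{proof}

We return to an arbitrary set $X$.

\begin{proposition}\label{prop:exact}
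For $x\in X$ and $0<\alpha<1$, we have $\|k_x^{2\alpha}\|_{\cH^1}=\|k_x^\alpha\|^2$.
\end{proposition}

\begin{proof}
The inequality $\le$ is clear. Restriction to a finite set $Y\ni x$ does not increase the weak product norm, and $\|k_x^\alpha\|$ is the supremum of the norms of these restrictions. So for the reverse inequality we may assume that $X$ is finite.

For $0\le\alpha<1$, put $f=k_x^\alpha$ and $H_\alpha g=M_{g/f}^*f$. Then
\[
\la h,H_\alpha g\ra=\la gh/f,f\ra
\]
is a symmetric bilinear form in $g$ and $h$. So $H_\alpha$ is a self-adjoint operator on the real Hilbert space $(\M,\Re\la\cdot,\cdot\ra)$, and it depends continuously on $\alpha$. Let $\lambda_1(\alpha)\ge\lambda_2(\alpha)$ be its two largest eigenvalues, counted with multiplicity.

The equation $H_\alpha g=g$ is equivalent to $M_g^*f=M_f^*g$. By Lemma \ref{lem:rigid}, $1$ is a simple eigenvalue of $H_\alpha$ for $\alpha>0$. Since $H_0g=\overline{g(x_0)}\,1$, we have $\lambda_1(0)=1>\lambda_2(0)$. Thus the set $\{\alpha:\lambda_2(\alpha)<1\}$ is nonempty and open in $[0,1)$, and $\lambda_1=1$ on it. At any limit point of this set in $[0,1)$ we still have $\lambda_1=1$, and then $\lambda_2<1$ by simplicity. So the set is also closed, and $\lambda_1(\alpha)=1$ for all $\alpha\in[0,1)$.

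Multiplying $g$ by a unimodular scalar, we obtain $|\la g^2/f,f\ra|\le\|g\|^2$. Polarization and scaling then give $|\la gh/f,f\ra|\le\|g\|\|h\|$. Therefore, if $f^2=\sum g_nh_n$,
\[
\|f\|^2=\sum_n\la g_nh_n/f,f\ra\le\sum_n\|g_n\|\|h_n\| . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $k$ is a normalized complete Pick kernel, $x\in X$, $K=k(x,x)$ and $1\le p<\infty$. Then
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\|\delta_x\|_{\Han^*}=\|k_x\|_{\cH^1}=\|k_x^{1/2}\|_\M^2$,
\item $\displaystyle \|k_x\|_{\cH^p}\approx\|k_x^{p/2}\|_\M^{2/p}\approx\Big(\int_0^{K}\Big\|\frac{k_x}{t+k_x}\Big\|_\M^2\,t^{p-1}\,dt\Big)^{1/p}$,
\item $K^{1/p'}\lesssim\|k_x\|_{\cH^p}\lesssim K^{1/p'}\min(p',1+\log K)^{1/p}$,
\item the upper bound in {\rm(c)} is an equivalence whenever $X$ is a unit ball and $k(z,w)=\sum_n a_n\la z,w\ra^n$.
\end{enumerate}
The implied constants are independent of $k$, $x$ and $p$.
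\end{theorem}

\begin{proof}
The first equality in (a) is duality, and the second is Proposition \ref{prop:exact} with $\alpha=\frac12$.

Put $\gamma(t)=\|k_x/(t+k_x)\|^2$ and
\[
I_p=\int_0^K\gamma(t)t^{p-1}\,dt,\qquad J_p=\int_0^K\frac{t^{p-1}}{1+t}\,dt .
\]
We have $k_x/(t+k_x)=(1+t)^{-1}S_w\circ b$ with $w=\frac{t}{1+t}b(x)$. Composition with $b$ is a contraction from the Drury--Arveson space to $\M$, so $\gamma(t)\le(1+2t)^{-1}$. Evaluating at $x$ gives $\gamma(t)\ge(4K)^{-1}$ for $t\le K$. Thus
\begin{equation}\label{eq:IJ}
\frac{K^{p-1}}{4p}\le I_p\le J_p .
\end{equation}
If $p\ge2$, then $J_p\le K^{p-1}$. If $p\le2$, the substitution $t=Ke^{-s}$ gives
\[
J_p\approx1+K^{p-1}\int_0^{\log K}e^{-(p-1)s}\,ds\approx K^{p-1}\min(p',1+\log K).
\]
In both cases,
\begin{equation}\label{eq:J}
J_p^{1/p}\approx K^{1/p'}\min(p',1+\log K)^{1/p}.
\end{equation}

We prove the second equivalence in (b). For $p\le\frac32$, the bound $\gamma(t)\le K/t^2$ shows that $\int_K^\infty\gamma(t)t^{p-1}dt\le2K^{p-1}\lesssim I_p$. So Lemma \ref{lem:square}(b) gives $\|k_x^{p/2}\|^2\approx I_p$. For $p\ge\frac32$, we have $I_p^{1/p}\approx K^{1/p'}$ by \eqref{eq:IJ} and \eqref{eq:J}. Evaluation at $x$, \eqref{eq:kmult} and the case $p=\frac32$ give
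\[
K^{p-1}\le\|k_x^{p/2}\|^2\le(2K)^{p-3/2}\|k_x^{3/4}\|^2\lesssim2^pK^{p-1}.
\]
So $\|k_x^{p/2}\|^{2/p}\approx K^{1/p'}$ as well.

We turn to the first equivalence in (b). For $p\le2$, two applications of Lemma \ref{lem:power} give
\[
\|k_x^{p/2}\|_{\cK^2}^{2/p}\lesssim\|k_x\|_{\cK^p}\lesssim\|k_x^p\|_{\cH^1}^{1/p}\le\|k_x^{p/2}\|^{2/p}.
\]
By Theorem \ref{thm:Kp}, we may replace $\cK^2$ and $\cK^p$ by $\M$ and $\cH^p$. For $p\ge2$, the same theorem gives $\|k_x^{2/p'}\|_{\cH^{p'}}\lesssim K^{1/p'}$. Pairing $k_x^{2/p'}$ with $k_x$, we find that $\|k_x\|_{\cH^p}\gtrsim K^{1/p'}$. Together with \eqref{eq:upper}, this completes the proof of (b).

Part (c) follows from (b), \eqref{eq:IJ} and \eqref{eq:J}.

In (d) we have $a_0=1$ and $a_n\ge0$. For $1\le t\le K$, choose $s\in[0,1]$ so that $y=sx$ satisfies $k(y,x)=t$. Then $k(y,y)\le t$, and evaluating at $y$ gives $\gamma(t)\ge(4t)^{-1}$. For $t\le1$, evaluating at $0$ gives $\gamma(t)\ge\frac14$. Hence $I_p\ge J_p/4$, and (d) follows from (b) and \eqref{eq:J}.
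\end{proof}

\begin{remark}
The first equivalence in (b) is an equality for $p=1$ and $p=2$, but it cannot be one for all $p$. Indeed, if $p>2$ and $K>1$, then $k_x^{p/2}$ is not a multiple of $k_x$. So $\|k_x^{p/2}\|^{2/p}>K^{1/p'}\ge\|k_x\|_{\cH^p}$.
\end{remark}

\begin{example}
The kernel $k(x,y)=1+\min(x,y)$ on $[0,\infty)$ is a normalized complete Pick kernel, because $1-1/k(x,y)=\min(\frac{x}{1+x},\frac{y}{1+y})$ is positive semidefinite. Here $\|f\|^2=|f(0)|^2+\int_0^\infty|f'|^2$, so Theorem \ref{thm:main}(a) gives
\[
\|k_x\|_{\cH^1}=1+\tfrac14\log k(x,x).
\]
Now restrict $k$ to a sequence $0=x_0<x_1<\cdots$, and put $K_j=1+x_j$. Extensions of minimal norm are piecewise linear, so in the restricted space
\[
\|k_{x_n}\|_{\cH^1}=1+\sum_{j=1}^n\frac{\sqrt{K_j}-\sqrt{K_{j-1}}}{\sqrt{K_j}+\sqrt{K_{j-1}}} .
\]
If $K_j\ge4K_{j-1}$ for all $j$, this lies between $1+n/3$ and $1+n$, however large $K_n$ is.
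\end{example}

\section{Multipliers and Interpolating Sequences}\label{sec:app}

Throughout this section $1<p<\infty$. By Theorems \ref{thm:Kp} and \ref{thm:jones}, the space $\cH^p$ consists of the functions $\varphi U^{2/p}$ with $\varphi\in\Mult$ and $U\in\M$ accretive.

Clou\^atre and Hartz \cite{CH,Hartz} proved that the multipliers of $\cH^1$ are exactly those of $\M$. This extends to the whole scale.

\begin{corollary}
The multipliers of $\cH^p$ are exactly the multipliers of $\M$.
\end{corollary}

\begin{proof}
The algebra $\Mult$ acts on $\cK^p=\cH^p$. Conversely, suppose $m\cH^p\subseteq\cH^p$, and let $h=\varphi U^2\in\cH^1$. Then $mh=\varphi\,(mU^{2/p})\,U^{2/p'}$ lies in $\cH^1$ by \eqref{eq:holder}. So $m$ multiplies $\cH^1$, and hence $\M$.
\end{proof}

Write $\cH^p(S)$ for the scale of the Drury--Arveson kernel. For $p\le2$, the boundedness of the following map was proved in \cite{AHMR}.

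\begin{corollary}
The map $f\mapsto f\circ b$ takes $\cH^p(S)$ boundedly onto $\cH^p$.
\end{corollary}

\begin{proof}
The map is contractive between the weak products and between the multiplier algebras, so it is bounded by Theorem \ref{thm:jones}.

Let $f=\varphi U^{2/p}\in\cH^p$. Write $U=g\circ b$ with $g\in\cH^2(S)$, and use Theorem \ref{thm:fact} to factor $g=\psi W$, where $\psi$ is a multiplier and $W\in\cH^2(S)$ is accretive. Then $W_0=W\circ b$ is accretive and $U/W_0\in\Mult$. By \eqref{eq:imag}, the function $e^{z^2}T_U^zT_{W_0}^{-z}$ is bounded on the lines $\Re z=0$ and $\Re z=2$, uniformly in $Y$. The three lines theorem shows that $\eta=\varphi U^{2/p}W_0^{-2/p}$ is a multiplier. By the Pick property of $S$, we have $\eta=\tilde\eta\circ b$ for a multiplier $\tilde\eta$ of $\cH^2(S)$. Thus $f$ is the image of $\tilde\eta W^{2/p}\in\cH^p(S)$.
\end{proof}

Let $(x_n)$ be a sequence in $X$, and put $K_n=k(x_n,x_n)$. The sequence is \emph{interpolating for $\cH^p$} if
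\[
\{(f(x_n)):f\in\cH^p\}=\Big\{(w_n):\sum_n|w_n|^p/K_n<\infty\Big\}.
\]
By Theorem \ref{thm:main}(c), this agrees with the definition in \cite{AHMR}, where the interpolating sequences for $\cH^1$ were shown to be those for $\M$. By theorems of Marshall and Sundberg \cite{MS} and of Aleman, Hartz, McCarthy and Richter \cite{AHMRint}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(x_n)$ is interpolating for $\M$;
\item every bounded sequence equals $(\varphi(x_n))$ for some $\varphi\in\Mult$;
\item $\sum_n|g(x_n)|^2/K_n<\infty$ for all $g\in\M$, and
\[
\inf_{m\ne n}\Big(1-\frac{|k(x_m,x_n)|^2}{K_mK_n}\Big)>0 .
\]
\end{enumerate}

\begin{theorem}
A sequence is interpolating for $\cH^p$ if and only if it is interpolating for $\M$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fact}, each $g\in\M$ satisfies $|g|\le|U|$ on $X$ for some accretive $U\in\M$.

Suppose (i) and (ii) hold. If $f=\varphi U^{2/p}\in\cH^p$, then
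\[
\sum_n|f(x_n)|^p/K_n\le\|\varphi\|_{\Mult}^p\sum_n|U(x_n)|^2/K_n<\infty .
\]
If $\sum|w_n|^p/K_n<\infty$, choose $g\in\M$ with $g(x_n)=|w_n|^{p/2}$, and an accretive $U\in\M$ with $|g|\le|U|$. The sequence $w_nU(x_n)^{-2/p}$ is bounded, so it equals $(\varphi(x_n))$ for some multiplier $\varphi$. Then $\varphi U^{2/p}\in\cH^p$ takes the values $w_n$.

Conversely, suppose $(x_n)$ is interpolating for $\cH^p$. We verify (iii). Given $g\in\M$, choose $U$ as above. Then $|g|^2\le|U^{2/p}|^p$ and $U^{2/p}\in\cH^p$, so $\sum|g(x_n)|^2/K_n<\infty$.

By the closed graph and open mapping theorems, there is a bounded sequence $(f_m)$ in $\cH^p$ with $f_m(x_n)=\delta_{mn}K_m^{1/p}$. Write $f_m=\varphi_mU_m^{2/p}$ with $\|\varphi_m\|_{\Mult}\le1$ and $\|U_m\|\le C$. Since $U_m$ has no zeros, $\varphi_m(x_n)=0$ for $n\ne m$. Since $|U_m(x_m)|^2\le C^2K_m$, we have $|\varphi_m(x_m)|\ge C^{-2/p}$. Positivity of the Pick matrix of $\varphi_m$ at $x_m$ and $x_n$ now gives
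\[
1-\frac{|k(x_m,x_n)|^2}{K_mK_n}\ge|\varphi_m(x_m)|^2\ge C^{-4/p}. \qedhere
\]
\end{proof}

\section{Questions}\label{sec:q}

\begin{question}
The constants in Theorem \ref{thm:jones} are absolute for $p\le2$. How fast do the best constants, taken over all complete Pick spaces, grow as $p\to\infty$?
\end{question}

\begin{question}
For which accretive multipliers $U$, besides the powers of kernel functions in Proposition \ref{prop:exact}, is $\|U\|_{\cH^1}=\|U^{1/2}\|^2$? By Lemma \ref{lem:power} and Theorem \ref{thm:Kp}, the two sides are always comparable.
\end{question}

\begin{question}
The functions $\varphi U^{2/p}$ also make sense for $0<p<1$, and so provide a candidate for $\cH^p$ in that range. What is its dual?
\end{question}

\end{document}
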